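\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathcal{S}_q^Y}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Tw}{\widetilde{\mathcal{S}}}
\newcommand{\Loc}{\widehat{\mathcal{S}}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\widetilde{\partial}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\dsk}[1]{\,\tikz[baseline=-.6ex,scale=.45]{\draw[dashed] (0,0) circle (1); \draw[thick] #1;}\,}
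\newcommand{\dX}{\dsk{(-.7,-.7)--(.7,.7) (.18,-.18)--(.7,-.7) (-.7,.7)--(-.18,.18)}}
\newcommand{\dV}{\dsk{(-.7,.7) to[bend left=50] (-.7,-.7) (.7,.7) to[bend right=50] (.7,-.7)}}
\newcommand{\dU}{\dsk{(-.7,.7) to[bend right=50] (.7,.7) (-.7,-.7) to[bend left=50] (.7,-.7)}}
\newcommand{\dI}{\dsk{(-.7,.7)--(0,.35)--(.7,.7) (0,.35)--(0,-.35) (-.7,-.7)--(0,-.35)--(.7,-.7)}}
\newcommand{\dH}{\dsk{(-.7,.7)--(-.35,0)--(-.7,-.7) (-.35,0)--(.35,0) (.7,.7)--(.35,0)--(.7,-.7)}}
\newcommand{\dO}{\dsk{(0,0) circle (.5)}}
\newcommand{\dM}{\dsk{(0,.1) circle (.45) (0,-.35)--(0,-1)}}

\title{Positive bases for $\mathrm{PGL}_2$ skein algebras of all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} Primary 57K31. Secondary 57K20, 13F60.\\
{\em Key words and phrases:} skein algebra, webs, positive basis, bracelets, Yamada polynomial.}

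\begin{document}

\begin{abstract}
For every oriented surface of finite type, and every value of $q$ at which its $\PGL$ skein algebra is defined, we construct a basis of this algebra indexed by essential subsurfaces. A Chebyshev modification of the basis is permuted by the mapping class group and has structure constants in $\N[q,q^{-1}]$. This extends theorems of Ellison, Higgins, Sandey and Sylvester from the torus to all genera. The natural map to the Kauffman bracket skein algebra is injective for punctured surfaces, but has infinite-dimensional kernel for closed surfaces of genus at least two. For the latter surfaces our positivity theorem is a refinement of Thurston's positivity conjecture for bracelets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\PGL$ skein algebra $\Y(\Sigma)$ of a surface is spanned by trivalent graphs, subject to the local relations of the Yamada polynomial. Replacing every edge by a Jones--Wenzl projector on two strands gives a homomorphism $JW$ to the Kauffman bracket skein algebra $\Sk_q(\Sigma)$. Chbili determined $\Y(\Sigma)$ for the annulus and the three-punctured sphere \cite{Chb06,Chb12}. Ellison, Higgins, Sandey and Sylvester \cite{EHSS26} found bases for the torus and the once-punctured torus. On the closed torus they showed that $JW$ has a one-dimensional kernel, and they obtained a basis with structure constants in $\N[q,q^{-1}]$.

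Positivity is better understood for the Kauffman bracket. Thurston \cite{Thu14} proved that the bracelets basis is positive in the classical limit and conjectured that it is positive in general. The conjecture holds for the torus by Frohman and Gelca \cite{FG00}, for the four-punctured sphere and once-punctured torus by Bousseau \cite{Bou23}, and for all surfaces with boundary by Mandel and Qin \cite{MQ23}. Queffelec \cite{Que22} proved positivity of the related bands basis. A recent preprint \cite{TPC26} proves Thurston's conjecture for closed surfaces as well.

In this paper we give a basis, and then a positive basis, of $\Y(\Sigma)$ for all surfaces. The main case is that of a closed surface of genus at least two. There $JW$ identifies our basis elements in pairs, so positivity for the Kauffman bracket controls only sums of two structure constants. We prove that each summand is positive.

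\subsection{Main results}

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g$ with finitely many points, possibly none, removed. We exclude the unpunctured sphere, whose skein algebra is $\mathbb{C}$. The parameter $q\in\mathbb{C}\setminus\{0\}$ satisfies $[2]=q+q^{-1}\neq0$, as the definition of $\Y(\Sigma)$ requires.

A \emph{subsurface} is a compact two-dimensional submanifold $S\subset\Sigma$, possibly empty or disconnected. It is \emph{essential} if no component of $\partial S$ bounds a disk in $\Sigma$. A \emph{spine} of an essential subsurface $S\neq\Sigma$ is a crossingless web $G_S$ with regular neighborhood $S$. If $\Sigma$ is closed, then $\Sigma$ itself is essential, and its spine $G_\Sigma$ is a crossingless web whose complement is one disk.

\begin{theorem}[Theorem \ref{basis}]\label{intro basis}
Choose one spine $G_S$ for each isotopy class of essential subsurfaces $S\subset\Sigma$. These webs form a basis of $\Y(\Sigma)$.
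\end{theorem}

The essential subsurfaces of the torus are $\varnothing$, the unions of parallel annuli, and the torus itself. Thus Theorem \ref{intro basis} specializes to the basis theorem of \cite{EHSS26}, whose extra web $K$ is $G_\Sigma$.

To remove the choice of spines, define for a crossingless web $G$
\begin{equation}\label{bar}
\overline{G}=\sum_{H\subset G}(-[2])^{\chi(G)-\chi(H)}H.
\end{equation}
Here $H$ runs over the unions of edges and loops of $G$ that have no univalent vertex, including the empty one, and bivalent vertices of $H$ are forgotten. Put $[S]=\overline{G_S}$ for $S\neq\Sigma$. If $\Sigma$ is closed, put $\ep=[\Sigma]=-\overline{G_\Sigma}/[2]$, and let $S^c$ denote the closure of $\Sigma\setminus S$. We will see that $[S]$ depends only on the isotopy class of $S$.

\begin{corollary}[Corollary \ref{kernel}]
If $\Sigma$ is punctured, then $JW$ is injective. If $\Sigma$ is closed, then $\ep$ is central, $\ep^2=1$, $\ep[S]=[S^c]$, and
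\[\ker JW=(1-\ep)\Y(\Sigma).\]
This kernel is infinite-dimensional when $g\geq2$.
\end{corollary}

Let $T_n(x)=\sum_s\theta_{n,s}x^{n-2s}$ be the Chebyshev polynomials, characterized by $T_n(X+X^{-1})=X^n+X^{-n}$. The boundary of an essential subsurface $S$ falls into maximal families of $n_1,\dots,n_k$ parallel circles, which lie in disjoint annuli. For $s=(s_1,\dots,s_k)$, let $S_s$ be the subsurface that agrees with $S$ outside these annuli and has $n_i-2s_i$ parallel boundary circles in the $i$th one. Define
\begin{equation}\label{shaded bracelet}
\br{S}=\sum_{s}\theta_{n_1,s_1}\cdots\theta_{n_k,s_k}[S_s].
\end{equation}
If $\Sigma$ is the closed torus and $\partial S\neq\varnothing$, we multiply the right side by $(1+\ep)/2$.

\begin{theorem}[Theorem \ref{positive basis}]\label{intro positive}
The elements $\br{S}$, indexed by isotopy classes of essential subsurfaces, form a basis of $\Y(\Sigma)$. It contains the unit, it is permuted by the mapping class group, and its structure constants are given by Laurent polynomials in $\N[q,q^{-1}]$.
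\end{theorem}

\begin{corollary}[Corollary \ref{domains}]
The algebra $\Y(\Sigma)$ is a domain if $\Sigma$ is punctured, and a product of two domains if $\Sigma$ is closed.
\end{corollary}

The positive basis of \cite{EHSS26} is a union of bases of the two factors. Remark \ref{genus two} shows that in genus two no basis of that form can be made from bracelets by choosing signs.

We prove Theorem \ref{intro positive} by embedding $\Y(\Sigma)$ in a Kauffman bracket skein algebra twisted at a point, a version of the twisted skein modules described in \cite{Jor23}. Theorem \ref{twisted positivity} states that bracelets are positive in this algebra when $g\geq2$. Setting $\ep=1$ in it recovers the closed case of \cite{TPC26}. Our proof uses the theorem of Mandel and Qin, but not the results of \cite{Que22} or \cite{TPC26}.

Several ideas in the proof come from earlier work. We read off each structure constant from a series expansion adapted to the output, as one does for theta functions \cite{GHKK18,MQ23}. The expansion is a twisted and completed analogue of the embedding of Detcherry and Santharoubane \cite{DS22}. As in \cite{Que22}, we reduce a product to products with fewer crossings. Fractional Dehn twists, which drive the reduction, also appear in \cite{TPC26}.

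\section{Preliminaries}

\subsection{Kauffman bracket skein algebra}

Let $\Sk(\Sigma)$ be the $\Z[A^{\pm1}]$-algebra spanned by isotopy classes of link diagrams on $\Sigma$, with the stacking product and the relations
\[\dX=A\dV+A^{-1}\dU,\qquad \dO=-[2],\]
where $q=A^2$. A subscript $q$ means that $A$ has been specialized to a square root of the complex number $q$.

A \emph{curve} is an isotopy class of embedded circles that do not bound a disk. A \emph{multicurve} is a disjoint union of curves, possibly empty. The multicurves form a basis of $\Sk(\Sigma)$ \cite{Prz91}. If $\gamma$ consists of $n_a\geq1$ copies of each of the distinct curves $\beta_a$, its \emph{bracelet} is
\[T_\gamma=\prod_aT_{n_a}(\beta_a).\]
This equals $\gamma$ plus an integer combination of multicurves obtained by deleting pairs of parallel components, so the bracelets are also a basis.

\begin{theorem}[Mandel--Qin \cite{MQ23}]\label{MQ}
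If $\Sigma$ has at least one puncture, then any product of bracelets in $\Sk(\Sigma)$ is a combination of bracelets with coefficients in $\N[A^{\pm1}]$.
\end{theorem}

In \cite{MQ23} this is stated for compact surfaces with nonempty boundary, with arcs allowed. To obtain the form above, replace the punctures by boundary circles and restrict to bracelets without arcs. Loops around punctures are treated like all other curves.

\subsection{$\PGL$ skein algebra}

A \emph{web} is a diagram of a trivalent ribbon graph, in which loops without vertices are allowed. Following \cite{EHSS26}, $\Y(\Sigma)$ is the $\mathbb{C}$-algebra spanned by isotopy classes of webs on $\Sigma$, with the stacking product and the relations
\begin{gather*}
\dX=q^2\dV+(q^{-2}-1)\dU+[2]\dI,\\
\dI-\frac1{[2]}\dU=\dH-\frac1{[2]}\dV,\qquad \dM=0,\qquad \dO=[2]^2-1.
\end{gather*}
These are the crossing, I-H, monogon and loop relations. The algebra homomorphism $JW:\Y(\Sigma)\to\Sk_q(\Sigma)$ replaces a web by the boundary of its ribbon and inserts on each edge or loop the projector
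\begin{equation}\label{projector}
\mathsf{f}=\dV+\frac1{[2]}\dU.
\end{equation}
It satisfies $\mathsf{f}^2=\mathsf{f}$, and it vanishes when either end is capped off.

\subsection{The twisted skein algebra}

Suppose $\Sigma$ is closed, and fix $p\in\Sigma$. Let $\Lambda=\Z[A^{\pm1},\ep]/(\ep^2-1)$. Define $\Tw(\Sigma)$ to be the quotient of $\Lambda\otimes_{\Z[A^{\pm1}]}\Sk(\Sigma\setminus p)$ by the relations
\[D'=\ep D\]
whenever $D'$ is obtained from $D$ by sliding one strand across $p$. These relations span an ideal, because any other diagram can be isotoped off a disk around $p$. Setting $\ep=1$ gives $\Sk(\Sigma)$. The variable $\ep$ will correspond to the element $[\Sigma]$ of the introduction.

Diagrams that are isotopic in $\Sigma$ agree in $\Tw(\Sigma)$ up to a power of $\ep$. In particular, disjoint curves commute. We fix a representative of each curve that misses $p$, and we regard multicurves and bracelets as the corresponding products in $\Tw(\Sigma)$. Since $T_n(\ep x)=\ep^nT_n(x)$, other representatives change them only by powers of $\ep$.

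\begin{lemma}\label{twisted basis}
\leavevmode
\begin{enumerate}[(a)]
\item If $g\geq2$, the multicurves form a $\Lambda$-basis of $\Tw(\Sigma)$.
\item If $g=1$, then $\ep\gamma=\gamma$ for each nonempty multicurve $\gamma$. The multicurves together with $\ep$ form a $\Z[A^{\pm1}]$-basis of $\Tw(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the multicurves span over $\Lambda$.

(a) Let $\ell\subset\Sigma\setminus p$ be an embedded circle. Choose a homotopy in $\Sigma$, transverse to $p$, from $\ell$ to the fixed representative of its class, or to a constant loop if $\ell$ bounds a disk. Let $\nu(\ell)$ be the parity of the number of preimages of $p$. Two such homotopies glue to a map from a torus or a sphere to $\Sigma$. This map has degree zero because $g\geq2$, so $\nu(\ell)$ is well defined.

Suppose a crossingless diagram $D$ consists of a multicurve $\gamma$ and $t$ circles that bound disks in $\Sigma$. Assign to it the element
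\begin{equation}\label{normal form}
\ep^{\sum_{\ell\subset D}\nu(\ell)}(-[2])^t\,\gamma
\end{equation}
of the free $\Lambda$-module on multicurves. This respects isotopy in $\Sigma\setminus p$, the loop relation and the sliding relation. By resolving crossings it extends to a linear map on $\Tw(\Sigma)$, which proves independence.

(b) A nonempty multicurve on the torus consists of parallel circles. Moving each circle to the position of the next carries exactly one across $p$, so $\ep\gamma=\gamma$. Setting $\ep=1$ shows that any relation among the proposed basis elements is a multiple of $1-\ep$. The parity $\nu$ is still well defined for circles that bound disks. Hence (\ref{normal form}), with $\ep=-1$ and with nonempty multicurves sent to zero, defines a functional. Its value on $1-\ep$ is $2$.
\end{proof}

For punctured $\Sigma$ we set $\Tw(\Sigma)=\Sk(\Sigma)$, $\ep=1$ and $J=JW$. For closed $\Sigma$ we define $J$ as follows.

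\begin{proposition}\label{J}
There is an algebra homomorphism $J:\Y(\Sigma)\to\Tw_q(\Sigma)$ that sends a web $W$ missing $p$ to the image of $JW(W)\in\Sk_q(\Sigma\setminus p)$.
\end{proposition}

\begin{proof}
Sliding an edge of $W$ across $p$ slides two strands across $p$, and $\ep^2=1$. So $J(W)$ depends only on the isotopy class of $W$ in $\Sigma$. Every defining relation and every product can be moved into $\Sigma\setminus p$, where $JW$ respects it.
\end{proof}

\subsection{Dehn--Thurston coordinates}

In this subsection $\Sigma$ is closed and $g\geq2$. Write $i(\cdot,\cdot)$ for geometric intersection number. Let $c$ be a curve, and let $\gamma$ be a multicurve in minimal position with $c$, with $j=i(\gamma,c)>0$. The \emph{fractional Dehn twist} $\tau_c\gamma$ is obtained by cutting $\gamma$ along $c$ and regluing with a shift by one strand. We choose the direction given by the $A$-smoothing of all crossings in $c\cdot\gamma$. Then $\tau_c^j\gamma=t_c\gamma$, where $t_c$ is the Dehn twist in the same direction.

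Let $P=\{c_1,\dots,c_r\}$ be a pants decomposition, so $r=3g-3$. Write $\tau_i=\tau_{c_i}$, $t_i=t_{c_i}$ and $\mu_i(\gamma)=i(\gamma,c_i)$. Let $\Gamma\subset\Z^r$ be the group of vectors whose entries have even sum over the three boundary circles of each pair of pants. It contains $2\Z^r$. We compare vectors entry by entry, and we write $|m|=(|m_1|,\dots,|m_r|)$.

\begin{theorem}[Dehn; see {\cite[\S1.2]{PH92}}]\label{Dehn}
The vectors $\mu(\gamma)$ are exactly the elements of $\Gamma\cap\N^r$. For such a vector $\mu$, choose a multicurve $\gamma_\mu$ with $\mu(\gamma_\mu)=\mu$ and no component in $P$. Then the multicurves with vector $\mu$ are listed without repetition by
\begin{equation}\label{DT}
\Big(\prod_{\mu_i>0}\tau_i^{n_i}\Big)\gamma_\mu\ \cup\ \bigcup_{\mu_l=0}c_l^{n_l},\qquad n_i\in\Z,\quad n_l\in\N.
\end{equation}
\end{theorem}

\section{A basis for every surface}

Let $S$ be a subsurface, with $p\notin\partial S$ if $\Sigma$ is closed. Define $\bd S\in\Tw_q(\Sigma)$ to be $\ep\,\partial S$ if $\Sigma$ is closed and $p\in S$, and $\partial S$ otherwise. We write $N(G)$ for a regular neighborhood of an embedded graph $G$.

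\begin{theorem}\label{basis}
For any choice of spines, the webs $G_S$ form a basis of $\Y(\Sigma)$. The map $J$ is injective, and $J([S])=\bd S$. In particular, the elements $[S]$ form a basis that does not depend on the spines.
\end{theorem}

\begin{proof}
The $G_S$ span by Lemma \ref{span} below. By Lemmas \ref{boundaries} and \ref{triangular}, their images under $J$ are linearly independent and have the same span as the elements $\bd S$. The formula for $J([S])$ is Lemma \ref{inverse}.
\end{proof}

\begin{lemma}\label{span}
The webs $G_S$ span $\Y(\Sigma)$.
\end{lemma}

\begin{proof}
We extend the argument by I-H moves used for the torus in \cite{EHSS26}. By the crossing relation it suffices to treat a crossingless web $G$. We induct on the number of vertices, and then on the number of components.

Any two trivalent spines of a connected surface with boundary are related by isotopy and I-H moves. This is dual to the fact that ideal triangulations are related by flips \cite{Hat91}. So, modulo webs with fewer vertices, $G$ depends only on the isotopy class of $N(G)$. If $N(G)$ is essential, we are done.

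Otherwise take an innermost disk $D$ bounded by a circle of $\partial N(G)$, and let $G_0$ be the component of $G$ adjacent to it. No component of $G$ is a tree, so $D$ is a complementary region of $N(G)$. There are three cases.

If $G_0$ is a loop, the loop relation removes it.

If $G_0$ has vertices and $N(G_0)$ has a second boundary circle, then $N(G_0)\cup D$ has nonempty boundary and nonpositive Euler characteristic. It therefore has a spine that is a loop or a trivalent graph. Joining this spine by an edge to a circle around $D$ gives a spine of $N(G_0)$ with a monogon. Hence $G$ vanishes modulo webs with fewer vertices.

If $\partial D$ is the only boundary circle of $N(G_0)$, then $\Sigma=N(G_0)\cup D$ is closed and $G=G_0$. Any two disks in $\Sigma$ are isotopic, so $G=G_\Sigma$ modulo webs with fewer vertices.
\end{proof}

For a connected subsurface $S$, let $\rho(S)$ be the least number of generators of the image of $\pi_1(S)$ in $\pi_1(\Sigma)$. For any subsurface $S$, let $\kappa(S)\in\N$ be the sum of $2\rho(S_0)-1$ over the components $S_0$ with $\rho(S_0)>0$.

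\begin{lemma}\label{boundaries}
The element $\bd S$ depends only on the isotopy class of $S$. The elements $\bd S$, for $S$ running over the essential classes, are linearly independent. For any subsurface $S$, the element $\bd S$ is a multiple of $\bd S'$ for an essential $S'$ with $\kappa(S')=\kappa(S)$.
\end{lemma}

\begin{proof}
When $\partial S$ crosses $p$, the diagram is multiplied by $\ep$, and $p$ enters or leaves $S$. These changes cancel.

If $\Sigma$ is punctured, the compact subsurface $S$ is determined by $\partial S$, and independence follows from the multicurve basis. If $\Sigma$ is closed, the subsurfaces with boundary $\partial S$ are $S$ and $S^c$, and $\bd S^c=\ep\,\bd S$. On the torus, an essential $S$ with nonempty boundary is isotopic to $S^c$. Independence now follows from Lemma \ref{twisted basis}.

If $S$ is not essential, take an innermost disk bounded by a circle of $\partial S$, and isotope $S$ so that this disk misses $p$. Delete the disk from $S$ or add it to $S$, as appropriate. This divides $\bd S$ by $-[2]$ and does not change $\kappa$. Repeating the step gives $S'$.
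\end{proof}

\begin{lemma}\label{triangular}
For essential $S$ we have
\[J(G_S)\in u\,\bd S+\mathrm{span}\{\bd S':S'\text{ essential},\ \kappa(S')<\kappa(S)\},\]
where $u=-[2]$ if $S=\Sigma$, and $u=1$ otherwise.
\end{lemma}

\begin{proof}
Put $G=G_S$, and regard each loop as an edge with one bivalent vertex. Expanding the projectors (\ref{projector}), as in the planar case \cite{FK10}, gives
\[J(G)=\sum_F[2]^{-|F|}\,\bd N(G-F).\]
Here $F$ runs over all sets of edges, and $G-F$ keeps all the vertices. The term $F=\varnothing$ is $u\,\bd S$. By Lemma \ref{boundaries}, it remains to show that $\kappa(N(G-F))<\kappa(S)$ for $F\neq\varnothing$.

Each component $G_0$ of $G$ contributes $2b_1(G_0)-1$ to $\kappa(S)$. This holds because components of essential subsurfaces are $\pi_1$-injective and $b_1(G_\Sigma)=2g$. The graph $H=G_0-F$ contributes at most $2b_1(H)-h$ to $\kappa(N(G-F))$, where $h$ counts the components of $H$ that contain a cycle.

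Suppose $F$ meets $G_0$. If $b_1(H)<b_1(G_0)$, the contribution drops. Otherwise only bridges were removed. Since $G_0$ has no univalent vertex, there are cycles on both sides of a bridge. Thus $h\geq2$, and the contribution drops again.
\end{proof}

\begin{lemma}\label{inverse}
For every crossingless web $G$ we have $J(\overline G)=\bd N(G)$. Hence $J([S])=\bd S$.
\end{lemma}

\begin{proof}
Along each edge, use (\ref{projector}) to write the two strands of $\partial N(G)$ as $\mathsf f$ plus $(-[2])^{-1}$ times a pair of caps. Let $F$ be the set of edges at which the caps are chosen. The term for $F$ vanishes if $G-F$ has a univalent vertex. Otherwise $G-F$ consists of $v$ isolated vertices and a graph $H$ as in (\ref{bar}). The term is then $(-[2])^{v-|F|}J(H)$, and $v-|F|=\chi(G)-\chi(H)$.
\end{proof}

Let $\Sk_q^0(\Sigma)$ be the span of the multicurves that vanish in $H_1(\Sigma;\Z/2)$.

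\begin{corollary}\label{kernel}
The image of $JW$ is $\Sk_q^0(\Sigma)$. If $\Sigma$ is punctured, $JW$ is injective. If $\Sigma$ is closed, then $\ep=[\Sigma]$ is central, $\ep^2=1$, $\ep[S]=[S^c]$, and
\[\ker JW=(1-\ep)\Y(\Sigma),\qquad \Y(\Sigma)\cong\Sk^0_q(\Sigma)\times\ker JW.\]
For $g\geq2$ the kernel has the infinite basis $[S]-[S^c]$, with one element for each pair $\{S,S^c\}$.
\end{corollary}

\begin{proof}
The map $JW$ is $J$ followed by setting $\ep=1$, so $JW([S])=\partial S$. A multicurve bounds a subsurface exactly when it vanishes in $H_1(\Sigma;\Z/2)$. The statements now follow from Theorem \ref{basis} and Lemma \ref{twisted basis}. The product decomposition is given by the central idempotents $(1\pm\ep)/2$.
\end{proof}

\section{Closed surfaces of genus at least two}

In this section $\Sigma$ is closed, $g\geq2$, and $A$ is an indeterminate. A \emph{monomial} is an element $A^k\ep^l$ of $\Lambda$, and $x\doteq y$ means that $x$ is a monomial times $y$. Let $\Lambda_+$ be the set of finite sums of monomials, including zero. For $x\in\Tw(\Sigma)$, we write $x\geq0$ if all its coefficients in the bracelets basis lie in $\Lambda_+$. A multicurve $\eta$ \emph{occurs} in $x$ if the coefficient of $T_\eta$ is nonzero. We will prove the following statement by induction on $k$.
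\[\Pos(k):\quad cT_\gamma\geq0\text{ for every curve $c$ and multicurve $\gamma$ with }i(\gamma,c)\leq k.\]

\begin{theorem}\label{twisted positivity}
In $\Tw(\Sigma)$ we have $T_\gamma T_{\gamma'}\geq0$ for all multicurves $\gamma$ and $\gamma'$.
\end{theorem}

\begin{proof}
By Proposition \ref{induction} below, $\Pos(k)$ holds for all $k$. By Lemma \ref{Chebyshev}, multiplication by each $T_n(c)$ then preserves positivity. Every bracelet is a product of such factors.
\end{proof}

We will use three elementary facts.
\begin{enumerate}[(F1)]
\item If $\eta$ occurs in $T_\gamma T_{\gamma'}$, then $i(\eta,c)\leq i(\gamma,c)+i(\gamma',c)$ for every curve $c$. Indeed, smoothing crossings and deleting components create no intersections with $c$.
\item A product of bracelets that are disjoint from one another is $\geq0$, since $T_aT_b=T_{a+b}+T_{|a-b|}$ and $T_0=2$. In particular, $\Pos(0)$ holds.
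\item The coefficients of $T_{\gamma'}T_\gamma$ are obtained from those of $T_\gamma T_{\gamma'}$ by $A\mapsto A^{-1}$. This follows by reversing all crossings.
\end{enumerate}

\subsection{Terms of top degree}

The next lemma is the only place in this section where Theorem \ref{MQ} is used.

\begin{lemma}\label{top}
Suppose that $i(\eta,c)=i(\gamma,c)+i(\gamma',c)$ for some curve $c$. Then the coefficient of $T_\eta$ in $T_\gamma T_{\gamma'}$ lies in $\Lambda_+$.
\end{lemma}

\begin{proof}
Let $j=i(\eta,c)$, and represent $c$ by a circle through $p$. Represent the distinct components of $\gamma$ by disjoint circles that miss $p$ and meet $c$ minimally, and do the same for $\gamma'$. This gives two bracelets in $\Sk(\Sigma\setminus p)$ that map to $T_\gamma$ and $T_{\gamma'}$, up to powers of $\ep$. By Theorem \ref{MQ}, their product is an $\N[A^{\pm1}]$-combination of bracelets $T_\delta$ of $\Sigma\setminus p$. Each $\delta$ has a representative meeting $c$ at most $j$ times.

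A loop around $p$ meets $c$ at least twice, and it maps to the scalar $-\ep[2]$. So if $\delta$ contains such a loop, the image of $T_\delta$ involves only multicurves meeting $c$ at most $j-2$ times. It then contributes nothing to $T_\eta$. If $\delta$ contains no such loop, its components are disjoint curves of $\Sigma$, and the image of $T_\delta$ is $\geq0$ by (F2).
\end{proof}

\subsection{Multiplication by a curve}

Fix a curve $c$. Let $V_j$ be the $\Lambda$-span of the $T_\gamma$ with $i(\gamma,c)=j$, and let $V_{<j}=V_0\oplus\dots\oplus V_{j-1}$.

\begin{lemma}\label{twist}
For $j\geq1$ there is a $\Lambda$-linear automorphism $X$ of $V_j$ with $XT_\gamma\doteq T_{\tau_c\gamma}$ such that, for all $v\in V_j$,
\[cv\equiv(X+X^{-1})v,\qquad vc\equiv(q^{-j}X+q^jX^{-1})v\pmod{V_{<j}}.\]
\end{lemma}

\begin{proof}
Take an annulus around $c$ that misses $p$, and a diagram of $\gamma$ that crosses it in $j$ arcs. Let $D_n$ be the diagram of $\tau_c^n\gamma$ obtained by shifting these arcs $n$ steps within the annulus. A nonconstant smoothing of the $j$ crossings of $c\cdot D_n$ has an arc that returns to the same side of the annulus, so it lies in $V_{<j}$. Therefore
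\[cD_n\equiv A^jD_{n+1}+A^{-j}D_{n-1},\qquad D_nc\equiv A^{-j}D_{n+1}+A^jD_{n-1}.\]

Write $D_n=\ep^{l_n}\tau_c^n\gamma$, and put $v_n=\ep^{l_n}T_{\tau_c^n\gamma}$. The components of $D_n$ that miss $c$ do not depend on $n$. For the other components, only the leading terms of the Chebyshev polynomials survive modulo $V_{<j}$. So the same congruences hold for the $v_n$. The multicurves $\tau_c^n\gamma$ are distinct by Theorem \ref{Dehn}, and on each such orbit we set $Xv_n=A^jv_{n+1}$.
\end{proof}

For $v\in V_j$ with $j\geq1$, let
\[Rv=cv-Xv-X^{-1}v\]
be the part of $cv$ that lies in $V_{<j}$. Set $R=0$ on $V_0$. When $c$ is a pants curve $c_i$, we write $X_i$ and $R_i$. The following argument is related to the positivity of Chebyshev polynomials of quantum traces; compare \cite{CKKO20}.

\begin{lemma}\label{Chebyshev}
Assume $\Pos(k)$. If $i(\gamma,c)\leq k$, then $T_n(c)T_\gamma\geq0$ and $T_\gamma T_n(c)\geq0$ for all $n$.
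\end{lemma}

\begin{proof}
Call an operator on $V_{<k+1}$ positive if its matrix in the bracelets basis has entries in $\Lambda_+$. Left multiplication by $c$ is $L=L_0+R$, where $L_0$ is multiplication by $c$ on $V_0$ and is $X+X^{-1}$ on the other $V_j$. The operator $R$ is positive by $\Pos(k)$. Each $T_n(L_0)$ is positive: on $V_0$ this is (F2), and elsewhere $T_n(L_0)=X^n+X^{-n}$.

Let $E=(1-\zeta L_0+\zeta^2)^{-1}$, a power series in $\zeta$. Then $(1-\zeta^2)E=1+\sum_{n\geq1}T_n(L_0)\zeta^n$ has positive coefficients, and hence so does $E$. The same is therefore true of
\[1+\sum_{n\geq1}T_n(L)\zeta^n=(1-\zeta^2)(E^{-1}-\zeta R)^{-1}=(1-\zeta^2)E\sum_{l\geq0}(\zeta RE)^l.\]
This proves the first inequality, and (F3) gives the second.
\end{proof}

Now fix a pants decomposition $P$ and multicurves $\gamma_\mu$ as in Theorem \ref{Dehn}. Extend scalars to $\Bbbk=\mathbb{Q}(A)[\ep]/(\ep^2-1)$, and write $\Tw_\Bbbk$ for the resulting algebra. It contains the polynomial ring $Z=\Bbbk[c_1,\dots,c_r]$.

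Let $F_\mu$ be the span of the $T_\gamma$ with $\mu(\gamma)\leq\mu$. Let $\gr_\mu$ be its quotient by the span of those $T_\gamma$ with $\mu(\gamma)\neq\mu$. Both are $Z$-bimodules by (F1). If $\mu_i>0$, then $X_i$ acts on $\gr_\mu$, and by Lemma \ref{twist} it is a linear combination of left and right multiplication by $c_i$. So the $X_i$ commute with each other and with $Z$. The bracelet of the multicurve (\ref{DT}) is a monomial times
\begin{equation}\label{graded}
\prod_{\mu_i>0}X_i^{n_i}\prod_{\mu_l=0,\ n_l>0}T_{n_l}(c_l)\cdot T_{\gamma_\mu}.
\end{equation}
Thus $\gr_\mu$ is free of rank one over $\Bbbk[X_i^{\pm1},c_l:\mu_i>0,\ \mu_l=0]$, with generator $T_{\gamma_\mu}$.

\begin{lemma}\label{no c}
If $i(\gamma,c)>0$ and $\eta$ occurs in $cT_\gamma$, then $c$ is not a component of $\eta$.
\end{lemma}

\begin{proof}
Choose $P$ to contain the components of $\gamma$, and take $\mu=\mu(c)$ and $\gamma_\mu=c$. Suppose that $\eta$ contains $c$. By (F1) we have $\mu(\eta)=\mu$, so all other components of $\eta$ lie in $P$. Hence, in the form (\ref{DT}) of $\eta$, every $\tau_i$ has exponent zero.

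By (F3), $\eta$ also occurs in $T_\gamma c$. Some component $c_i$ of $\gamma$, of multiplicity $n\geq1$, has $\mu_i>0$. On $\gr_\mu$, left multiplication by $T_\gamma$ is $X_i^n+X_i^{-n}$ times a Laurent polynomial in the other variables. So the exponent of $\tau_i$ in $\eta$ is $\pm n$, a contradiction.
\end{proof}

\subsection{Expansions along a pants decomposition}

Let
\[\K=\Bbbk[[Q_1^{-1},\dots,Q_r^{-1}]][Q_1,\dots,Q_r],\]
and embed $Z$ in $\K$ by $c_i=Q_i+Q_i^{-1}$. Write $Q^n=\prod_iQ_i^{n_i}$. For $h\in\K$, we write $h\geq0$ if all its coefficients lie in $\Lambda_+$. For $m\in\Z^r$, let $\phi^m$ be the automorphism $Q_i\mapsto q^{-m_i}Q_i$ of $\K$. It preserves positivity. We support each Dehn twist $t_i$ in an annulus missing $p$, so that it acts on $\Tw_\Bbbk$ and fixes $Z$.

\begin{proposition}\label{chart}
There are left $Z$-linear maps $\pi_m:\Tw_\Bbbk\to\K$ and elements $f_{a,b}\in\K$, indexed by $m,a,b\in\Gamma$, with the following properties.
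\begin{enumerate}[(i)]
\item $\pi_m(T_\gamma)=0$ unless $|m|\leq\mu(\gamma)$. If $|m|=\mu(\gamma)$, then $\pi_m(T_\gamma)\geq0$. Also $\pi_m(T_{\gamma_{|m|}})=1$, and in particular $\pi_0(1)=1$.
\item $\pi_m(t_ix)\doteq Q_i^{m_i}\pi_m(x)$.
\item $\pi_m(xy)=\sum_{a+b=m}\pi_a(x)\,\phi^a(\pi_b(y))\,f_{a,b}$.
\item $f_{0,m}=1$ and $f_{a,b}\,f_{a+b,m}=\phi^a(f_{b,m})\,f_{a,b+m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Loc=\K\otimes_Z\Tw_\Bbbk$. It is a left $\K$-module and a right $\Tw_\Bbbk$-module. Put
\[\Loc_m=\{x\in\Loc: xz=\phi^m(z)x\text{ for all }z\in Z\}.\]

We have $\Bbbk[X_i^{\pm1}]=\Bbbk[c_i][X_i]/(X_i^2-c_iX_i+1)$. Hence every $\gr_\mu$ is a free left $Z$-module, and the $\K\otimes_Z F_\mu$ filter $\Loc$ with subquotients $\K\otimes_Z\gr_\mu$. Over $\K$ the quadratic has roots $Q_i$ and $Q_i^{-1}$, whose difference is a unit. So $\K\otimes_Z\gr_\mu$ is a direct sum of copies of $\K$, one for each $m$ with $|m|=\mu$. On the $m$th copy, $X_i$ acts by $Q_i^{\sgn m_i}$. By Lemma \ref{twist}, right multiplication by $c_i$ acts there by $\phi^m(c_i)$. This also holds when $m_i=0$, since then $c_i$ commutes with $F_\mu$.

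If $m_i\neq m_i'$, then
\[\phi^m(c_i)-\phi^{m'}(c_i)=(q^{-m_i}-q^{-m_i'})\,Q_i\,(1-q^{m_i+m_i'}Q_i^{-2})\]
is a unit of $\K$. Thus the rank-one subquotients are annihilated by pairwise comaximal ideals of the commutative ring $\K\otimes_\Bbbk Z$. The Chinese remainder theorem gives
\[\K\otimes_ZF_\mu=\bigoplus_{m\in\Gamma,\ |m|\leq\mu}\Loc_m,\]
and $\Loc_m$ maps isomorphically to the $m$th summand of $\K\otimes_Z\gr_{|m|}$. So $\Loc_m$ is freely generated by the $m$th component $e_m$ of $1\otimes T_{\gamma_{|m|}}$. Define $\pi_m$ by
\[1\otimes x=\sum_m\pi_m(x)e_m.\]
Property (i) follows by substituting $X_i=Q_i^{\sgn m_i}$ and $T_n(c_l)=Q_l^n+Q_l^{-n}$ in (\ref{graded}).

The twist $t_i$ acts $\K$-linearly on $\Loc$ and preserves each $\Loc_m$, so it multiplies $e_m$ by an element of $\K$. This element is $\pi_m(t_iT_{\gamma_{|m|}})$. By (\ref{graded}) it is a monomial times $Q_i^{m_i}$, which proves (ii).

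For $x\in\Loc_a$, $h\in\K$ and $y\in\Tw_\Bbbk$, define $x\cdot(h\otimes y)=\phi^a(h)\,xy$. This is well defined by the definition of $\Loc_a$. We extend it additively in $x$. Then $\Loc_a\Loc_b\subset\Loc_{a+b}$ and $(1\otimes x)(1\otimes y)=1\otimes xy$. The product is associative: for $x\in\Loc_a$ and $x'\in\Loc_b$, both bracketings of $x\cdot x'\cdot(h\otimes y)$ equal $\phi^{a+b}(h)(x\cdot x')y$. Define $f_{a,b}$ by $e_ae_b=f_{a,b}e_{a+b}$. Now (iii) is the expansion of $(1\otimes x)(1\otimes y)$, and (iv) follows from $e_0=1\otimes1$ and associativity.
\end{proof}

The remaining values of $\pi_m$ are determined by a recursion that involves no subtraction.

\begin{lemma}\label{Green}
If $|m_i|<\mu_i(\gamma)$, then
\begin{equation}\label{recursion}
\pi_m(T_\gamma)=\sum_{n\in\Z}\sum_{s\geq0}Q_i^{-1-|n|-2s}\,\pi_m(R_iX_i^nT_\gamma).
\end{equation}
Each coefficient on the right receives only finitely many contributions.
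\end{lemma}

\begin{proof}
Write $Q=Q_i$, $j=\mu_i(\gamma)$, $u_n=\pi_m(X_i^nT_\gamma)$ and $w_n=\pi_m(R_iX_i^nT_\gamma)$. Since $\pi_m$ is left $Z$-linear,
\[w_n=(Q+Q^{-1})u_n-u_{n+1}-u_{n-1}.\]
Telescoping gives, for $N\geq1$,
\[\sum_{|n|\leq N}Q^{-|n|}w_n=(Q-Q^{-1})u_0+Q^{-N-1}(u_N+u_{-N})-Q^{-N}(u_{N+1}+u_{-N-1}).\]
We have $X_i^{n+j}T_\gamma\doteq t_iX_i^nT_\gamma$, so $u_{n+j}\doteq Q^{m_i}u_n$ by Proposition \ref{chart}(ii). Thus $u_n$ and $w_n$ have degree at most $C+|n|\,|m_i|/j$ in $Q$, for a constant $C$. Since $|m_i|<j$, the degrees of $Q^{-|n|}u_n$ and $Q^{-|n|}w_n$ tend to $-\infty$. Let $N\to\infty$ and divide by $Q-Q^{-1}$.
\end{proof}

If $\eta$ occurs in $R_iX_i^nT_\gamma$, then $\mu(\eta)\leq\mu(\gamma)$ and $\mu_i(\eta)<\mu_i(\gamma)$. Up to a monomial, its coefficient is the coefficient of $T_\eta$ in $c_iT_{\tau_i^n\gamma}$. We use this in the next two proofs.

\begin{lemma}\label{extract}
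Let $\eta=\bigcup_ic_i^{n_i}$ with $n\in\N^r$. For every $x\in\Tw(\Sigma)$, the coefficient of $T_\eta$ in $x$ equals the coefficient of $Q^n$ in $\pi_0(x)$.
\end{lemma}

\begin{proof}
The only term of $\pi_0(T_\eta)=\prod_{n_i>0}(Q_i^{n_i}+Q_i^{-n_i})$ without a negative exponent is $Q^n$. So it suffices to show that, when $\mu(\gamma)\neq0$, every term of $\pi_0(T_\gamma)$ has a negative exponent.

We induct on $\sum_i\mu_i(\gamma)$. Choose $i$ with $\mu_i(\gamma)>0$, and apply (\ref{recursion}) with $m=0$. Let $T_\delta$ be a bracelet appearing on the right. If $\mu(\delta)\neq0$, every term of $\pi_0(T_\delta)$ has a negative exponent by induction. If $\mu(\delta)=0$, then $\delta$ does not contain $c_i$ by Lemma \ref{no c}, so $\pi_0(T_\delta)$ does not involve $Q_i$. In both cases, every term has a negative exponent after multiplication by a negative power of $Q_i$.
\end{proof}

\subsection{Positivity}

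\begin{lemma}\label{Laurent}
We have $\pi_m(T_\gamma)\geq0$ if, for some index $l$, one of the following holds:
\begin{enumerate}[(a)]
\item $\mu_l(\gamma)=|m_l|$;
\item $\mu_l(\gamma)\leq k$ and $\Pos(k)$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induct on $\sum_i\mu_i(\gamma)$. By Proposition \ref{chart}(i), we may assume that $|m_i|<\mu_i(\gamma)$ for some $i$. Apply (\ref{recursion}) for this $i$. Suppose $\eta$ occurs in $R_iX_i^nT_\gamma$ and $\pi_m(T_\eta)\neq0$. Then $|m_l|\leq\mu_l(\eta)\leq\mu_l(\gamma)=|m_l|$. So the coefficient of $T_\eta$ lies in $\Lambda_+$ by Lemma \ref{top}, applied with $c=c_l$, and $\pi_m(T_\eta)\geq0$ by induction.

(b) Induct on $\mu_l(\gamma)$. If $\mu_l(\gamma)\leq|m_l|$, then either $\pi_m(T_\gamma)=0$ or (a) applies. Otherwise apply (\ref{recursion}) with $i=l$. Each $R_lX_l^nT_\gamma$ is $\geq0$ by $\Pos(k)$, and the induction hypothesis applies to the multicurves that occur in it.
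\end{proof}

\begin{lemma}\label{cocycle}
We have $f_{a,-a}\geq0$ for every $a\in\Gamma$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{same sign}
f_{a,b}\geq0\quad\text{whenever }a_lb_l\geq0\text{ for some }l.
\end{equation}
For $N\geq0$, put
\[x_N=\prod_it_i^{N\sgn a_i}\,T_{\gamma_{|a|}},\qquad y_N=\prod_it_i^{N\sgn b_i}\,T_{\gamma_{|b|}}.\]
These are monomial multiples of bracelets with vectors $|a|$ and $|b|$. Suppose $\eta$ occurs in $x_Ny_N$ and $\pi_{a+b}(T_\eta)\neq0$. Then
\[|a_l|+|b_l|=|a_l+b_l|\leq\mu_l(\eta)\leq|a_l|+|b_l|.\]
So Lemmas \ref{top} and \ref{Laurent}(a) give $\pi_{a+b}(x_Ny_N)\geq0$.

By Proposition \ref{chart}, $\pi_{a'}(x_N)$ vanishes unless $|a'|\leq|a|$, and
\[Q^{-N|a|}\pi_{a'}(x_N)\doteq\prod_iQ_i^{-N(|a_i|-a_i'\sgn a_i)}\,\pi_{a'}(x_0).\]
For $a'=a$ this is a monomial. For each of the finitely many other $a'$, its total degree in the $Q_i$ tends to $-\infty$. The same holds for $y_N$. By Proposition \ref{chart}(iii), a monomial multiple of $Q^{-N(|a|+|b|)}\pi_{a+b}(x_Ny_N)$ therefore differs from $f_{a,b}$ by a series whose total degree tends to $-\infty$. So any given coefficient of $f_{a,b}$ is, for large $N$, a coefficient of a positive series. This proves (\ref{same sign}).

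Now let $m=(2a_1,0,\dots,0)\in\Gamma$. Proposition \ref{chart}(iv) gives
\[f_{a,-a}=\phi^a(f_{-a,m})\,f_{a,m-a}.\]
Since $r\geq2$, we may apply (\ref{same sign}) to the first factor with $l=2$. It applies to the second factor with $l=1$.
\end{proof}

\begin{proposition}\label{induction}
$\Pos(k)$ holds for every $k\geq0$.
\end{proposition}

\begin{proof}
The case $k=0$ is (F2). Let $k\geq1$, and assume $\Pos(k-1)$.

\emph{Step 1: $\alpha\beta\geq0$ for curves $\alpha,\beta$ with $i(\alpha,\beta)=k$.} Let $\eta$ occur in $\alpha\beta$. By (F1), both $i(\eta,\alpha)$ and $i(\eta,\beta)$ are at most $k$. If either equals $k$, the coefficient of $T_\eta$ lies in $\Lambda_+$ by Lemma \ref{top}. So assume that both are less than $k$.

We claim that there is a curve $c_1$, disjoint from $\eta$, with $i(c_1,\alpha)<k$ and $i(c_1,\beta)<k$. If $\eta\neq\varnothing$, take a component of $\eta$. If $\eta=\varnothing$, put $\alpha$ and $\beta$ in minimal position. Their union is connected and does not lie in a disk. So a complementary region that is not a disk contains a curve of $\Sigma$, and we may take it as $c_1$. If all the regions are disks, form the graph with a vertex in each region and an edge across each of the $k$ arcs of $\beta\setminus\alpha$. It is a deformation retract of $\Sigma\setminus\alpha$, so its Euler characteristic is $2-2g<0$. It therefore has an embedded cycle that omits an edge. This cycle misses $\alpha$ and meets $\beta$ fewer than $k$ times. It does not bound a disk, because the components of $\Sigma\setminus\alpha$ are $\pi_1$-injective. This proves the claim.

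Choose a pants decomposition containing $c_1$ and all components of $\eta$. By Lemma \ref{Laurent}(b) and $\Pos(k-1)$, we have $\pi_a(\alpha)\geq0$ and $\pi_a(\beta)\geq0$ for all $a$. Together with Lemma \ref{cocycle}, this gives
\[\pi_0(\alpha\beta)=\sum_a\pi_a(\alpha)\,\phi^a(\pi_{-a}(\beta))\,f_{a,-a}\geq0.\]
By Lemma \ref{extract}, the coefficient of $T_\eta$ in $\alpha\beta$ lies in $\Lambda_+$.

\emph{Step 2: $\alpha T_\gamma\geq0$ whenever $i(\alpha,\gamma)=k$.} Write $T_\gamma=T_{n_1}(\beta_1)\cdots T_{n_s}(\beta_s)$, and multiply $\alpha$ on the right by one factor at a time. By (F1), every $\eta$ that occurs in a partial product satisfies $i(\eta,\beta_a)\leq i(\alpha,\beta_a)$ for all $a$. If $i(\alpha,\beta_a)<k$, the factor $T_{n_a}(\beta_a)$ thus preserves positivity by Lemma \ref{Chebyshev}. If $i(\alpha,\beta_a)=k$, then $n_a=1$ and all other components miss $\alpha$. In that case we put this factor first and use Step 1.
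\end{proof}

\section{The positive basis}

We return to an arbitrary surface $\Sigma$ and a complex parameter $q$.

\begin{theorem}\label{positive basis}
The elements $\br S$ form a basis of $\Y(\Sigma)$. We have $\br\varnothing=1$, and $h_*\br S=\br{h(S)}$ for every orientation-preserving diffeomorphism $h$. The structure constants are the values at $q$ of Laurent polynomials with coefficients in $\N$.
\end{theorem}

\begin{proof}
The web $h(G_S)$ is a spine of $h(S)$, so $h_*[S]=[h(S)]$ by Theorem \ref{basis}. The equivariance of $\br S$ follows from (\ref{shaded bracelet}).

Suppose first that $\Sigma$ is not the closed torus. If $\Sigma$ is closed, isotope $S$ so that the annuli used in (\ref{shaded bracelet}) miss $p$. Write $\bd S=\ep^l\gamma$ with $\gamma$ a multicurve. Then Theorem \ref{basis} gives $J(\br S)=\ep^lT_\gamma$. So $J$ maps the elements $\br S$ bijectively to the elements $T_\gamma$ and $\ep T_\gamma$ for which $\gamma$ vanishes in $H_1(\Sigma;\Z/2)$. These form a basis of the image of $J$. Its structure constants lie in $\N[A^{\pm1}]$, by Theorem \ref{MQ} if $\Sigma$ is punctured and by Theorem \ref{twisted positivity} if $\Sigma$ is closed. Two diagrams that vanish in $H_1(\Sigma;\Z/2)$ cross an even number of times, so only even powers of $A$ appear.

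Now let $\Sigma$ be the closed torus. Let $S$ consist of $n=\gcd(k,l)>0$ parallel annuli with core $\beta$ of slope $k/l$, and write $c_{k,l}=\br S$. Then $J(c_{k,l})=\frac{1+\ep}{2}T_{2n}(\beta)$. By Lemma \ref{twisted basis}(b), these elements together with $1$ and $\ep$ form a basis of the image of $J$. We have $\ep^2=1$ and $\ep c_{k,l}=c_{k,l}$. The algebra $\frac{1+\ep}2\Tw_q(\Sigma)$ is isomorphic to $\Sk_q(\Sigma)$, where the product-to-sum formula of \cite{FG00} reads
\[c_{k,l}\,c_{r,s}=q^{2(rl-ks)}c_{k+r,l+s}+q^{-2(rl-ks)}c_{k-r,l-s},\]
with $c_{0,0}=1+\ep$. So the structure constants again lie in $\N[q,q^{-1}]$.
\end{proof}

On the torus, (\ref{bar}) shows that the element $w$ of \cite{EHSS26} is $[2]^2(1-\ep)$. Their positive basis is obtained from ours by replacing $1$ and $\ep$ with $(1-\ep)/2$ and $1+\ep$.

\begin{corollary}\label{domains}
The algebra $\Y(\Sigma)$ is a domain if $\Sigma$ is punctured. If $\Sigma$ is closed, both factors in Corollary \ref{kernel} are domains.
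\end{corollary}

\begin{proof}
The algebra $\Sk_q(\Sigma)$ is a domain \cite{PS19}, and on the torus $\ker JW\cong\mathbb{C}$. It remains to treat $\ker JW$ for closed $\Sigma$ with $g\geq2$. This algebra embeds in $\Tw_q(\Sigma)/(\ep+1)$.

By \cite{FKL23}, there is an injection $v$ from the set of multicurves to a totally ordered abelian group with the following property. In $\Sk(\Sigma)$, each product $\gamma\gamma'$ equals $A^k\gamma''$ plus multicurves with smaller $v$, where $k\in\Z$ and $v(\gamma'')=v(\gamma)+v(\gamma')$. In particular, $v$ is additive on disjoint unions.

Given a curve $c$, choose a curve $\beta$ that crosses it. Then $\tau_c\beta$ appears in $c\beta$, and $\beta$ appears in $c\cdot\tau_c\beta$. Hence $v(c)\geq0$, and so $v(c)>0$ by injectivity. It follows that $T_\gamma$ equals $\gamma$ plus smaller terms. Thus $T_\gamma T_{\gamma'}$ equals $A^kT_{\gamma''}$ plus smaller bracelets in $\Sk(\Sigma)$.

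By Theorem \ref{twisted positivity}, no cancellation occurs on setting $\ep=1$. So in $\Tw(\Sigma)$ the product $T_\gamma T_{\gamma'}$ is a monomial times $T_{\gamma''}$ plus smaller bracelets. Monomials remain nonzero under specialization, so comparing leading terms shows that $\Tw_q(\Sigma)/(\ep+1)$ is a domain.
\end{proof}

\begin{remark}\label{genus two}
Let $\Sigma$ be closed of genus two. Remove two annuli to obtain a four-holed sphere with boundary circles $a,a',b,b'$. Put $p$ in the annulus between $a$ and $a'$, so that $a'=\ep a$ and $b'=b$. In the four-holed sphere, take pairs of pants $S$ and $S'$ with boundaries $a\cup b\cup y$ and $a\cup b'\cup z$, where $y$ and $z$ cross twice. Resolving these crossings gives
\[J(\br S\br{S'})=a^2b^2\,(qx+q^{-1}x'+\ep a^2+b^2)\]
for two separating curves $x$ and $x'$. The coefficients of $1$, $T_4(a)$ and $T_4(b)$ are $12+12\ep$, $2\ep$ and $2$.

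The first coefficient shows a Kauffman bracket structure constant splitting into two nonzero $\PGL$ structure constants. The other two show that no choice of signs makes the bracelets positive in the factor where $\ep=-1$. Indeed, the identity $T_2^2=T_4+2$ forces $T_4(a)$ and $T_4(b)$ to be taken with a plus sign, and they appear above with opposite signs.
\end{remark}

\begin{thebibliography}{GHKK18}

\bibitem[Bou23]{Bou23} P. Bousseau, \emph{Strong positivity for the skein algebras of the 4-punctured sphere and of the 1-punctured torus}, Comm. Math. Phys. \textbf{398} (2023), 1--58.

\bibitem[Chb06]{Chb06} N. Chbili, \emph{Skein algebras of the solid torus and symmetric spatial graphs}, Fund. Math. \textbf{190} (2006), 1--10.

\bibitem[Chb12]{Chb12} N. Chbili, \emph{Graph skein modules and symmetries of spatial graphs}, J. Knot Theory Ramifications \textbf{21} (2012), 1250090.

\bibitem[CKKO20]{CKKO20} S. Y. Cho, H. Kim, H. K. Kim and D. Oh, \emph{Laurent positivity of quantized canonical bases for quantum cluster varieties from surfaces}, Comm. Math. Phys. \textbf{373} (2020), 655--705.

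\bibitem[DS22]{DS22} R. Detcherry and R. Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates}, arXiv:2205.03291.

\bibitem[EHSS26]{EHSS26} C. Ellison, V. Higgins, M. Sandey and E. Sylvester, \emph{$\mathrm{PGL}_2$ skein algebras of small surfaces}, arXiv:2610.01075.

\bibitem[FG00]{FG00} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\bibitem[FK10]{FK10} P. Fendley and V. Krushkal, \emph{Link invariants, the chromatic polynomial and the Potts model}, Adv. Theor. Math. Phys. \textbf{14} (2010), 507--540.

\bibitem[FKL23]{FKL23} C. Frohman, J. Kania-Bartoszynska and T. T. Q. L\^e, \emph{Sliced skein algebras and geometric Kauffman bracket}, arXiv:2310.06189.

\bibitem[GHKK18]{GHKK18} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

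\bibitem[Hat91]{Hat91} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem[Jor23]{Jor23} D. Jordan, \emph{Langlands duality for skein modules of 3-manifolds}, arXiv:2302.14734.

\bibitem[MQ23]{MQ23} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[PH92]{PH92} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton University Press, 1992.

\bibitem[Prz91]{Prz91} J. H. Przytycki, \emph{Skein modules of 3-manifolds}, Bull. Polish Acad. Sci. Math. \textbf{39} (1991), 91--100.

\bibitem[PS19]{PS19} J. H. Przytycki and A. S. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1309--1332.

\bibitem[Que22]{Que22} H. Queffelec, \emph{$\mathfrak{gl}_2$ foam functoriality and skein positivity}, arXiv:2209.08794.

\bibitem[Thu14]{Thu14} D. P. Thurston, \emph{Positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 9725--9732.

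\bibitem[TPC26]{TPC26} \emph{Proof of Thurston's positivity conjecture}, preprint, 2026, arXiv:2612.36669.

\end{thebibliography}

\end{document}
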